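\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\half}{\tfrac12}

\title{Positive linearization of Bessel polynomials\\ by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Berg and Vignat that
the linearization coefficients of the Bessel polynomials are nonnegative.
A change of variables in a double integral, followed by the binomial
theorem, expresses every coefficient as a single sum of nonnegative terms.
This sum shows exactly which coefficients vanish, and it also gives the
explicit formulas of Berg and Vignat in two special cases.
\end{abstract}

\noindent
2020 {\em Mathematics Subject Classification}: primary 33C10; secondary 60E05

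\noindent
Keywords: Bessel polynomials, linearization coefficients, Student-t
distribution, inverse Gamma distribution

\section{Introduction}

The Bessel polynomials, scaled to have constant term $1$, are
\begin{equation}\label{eq:qn}
q_n(u)=\frac{n!}{(2n)!}\sum_{k=0}^n\frac{(2n-k)!}{(n-k)!\,k!}\,(2u)^k,
\qquad n=0,1,\ldots
\end{equation}
Thus $q_0=1$, $q_1=1+u$ and $q_2=1+u+u^2/3$; see \cite{Gr} for their general
theory. They occur in probability because $e^{-|u|}q_n(|u|)$ is the
characteristic function of a random variable $X_n$ with density proportional
to $(1+x^2)^{-n-1}$. Up to scale, this is a Student-t variable with $2n+1$
degrees of freedom.

Throughout, $n$ and $m$ are nonnegative integers and $b=1-a$. Since $q_k$ has
degree $k$, there is a unique expansion
\begin{equation}\label{eq:lin}
q_n(au)\,q_m(bu)=\sum_{k=0}^{n+m}\beta_k^{(n,m)}(a)\,q_k(u),
\end{equation}
and evaluation at $u=0$ shows that its coefficients add up to $1$.
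Berg and Vignat \cite{BV} established the following results, of which the
first is their main theorem:
\begin{enumerate}
\item for $0\le a\le1$ the coefficients in (\ref{eq:lin}) are nonnegative, and
they vanish for $k<\min(n,m)$;
\item the corresponding statement holds for any number of factors;
\item for $m=0$ and for $m=n$ the coefficients are given by explicit sums of
nonnegative terms.
\end{enumerate}
We shall obtain all three from one computation.

The question comes from the Behrens--Fisher problem, where one needs the law
of a linear combination of two independent Student-t variables. For odd degrees of
freedom, Walker and Saw \cite{WS} computed the coefficients from a linear
system and conjectured their nonnegativity on numerical evidence. An
equivalent expansion for inverse Gamma laws was considered by Witkovsk\'y
\cite{Wi} and by Gir\'on and del Castillo \cite{GC}. According to \cite{BV},
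neither paper proves nonnegativity in general.

The proof in \cite{BV} first settles the case $m=0$, using Carlitz's expansion
of $u^n$ in Bessel polynomials, a re-expansion about $a=1$ and two
Chu--Vandermonde summations. It then derives a recursion for the coefficients
and concludes by induction. Atia and Zeng \cite{AZ} later found a single sum
for $\beta_k^{(n,m)}(a)$, which they verified against that recursion and its
boundary values by means of contiguous relations. Their sum has terms of both
signs in general, and they deduce positivity from it in the range $n\le k<m$.
Atia \cite{At} gave a formula for two unrelated scale factors.

The proof below needs no inversion formula, hypergeometric summation or
recursion for the $\beta_k^{(n,m)}$, and it treats all $n,m$ at once. We multiply
the standard integrals for $q_n$ and $q_m$ and change variables. The two
half-integer orders then combine into an integer power $(a+bs)^{n+m+1}$, and
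each term of its binomial expansion contributes nonnegatively to each
coefficient.

The tools are classical. Multiplying two such integrals is the idea behind
Macdonald's product formula \cite[\S13.71]{Wa}, which concerns equal orders and is
used in \cite{BV} when $m=n$. Integral representations for the law of a sum of
two Student-t variables go back to Ruben \cite{Ru}; see also \cite{BV2}, and
\cite{Du} for sums of two inverse Gamma variables. Our contribution is the
observation that this route, followed by the binomial expansion, proves
positivity term by term.

The results are stated in Section 2 and proved in Section 3, where the proof of
the main theorem occupies Sections 3.1 and 3.2. Section 4 explains the change of
variables in terms of inverse Gamma distributions.

\section{Results}

\subsection{Positivity and a probabilistic interpretation}

We write $(\half)_k=\Gamma(k+\half)/\Gamma(\half)$, and
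$\binom{x}{k}=x(x-1)\cdots(x-k+1)/k!$ also when $x$ is negative. For integers $l$
and $r\ge0$, the numerator of $\binom{l+r}{2r}$ is the product of the $2r$
consecutive integers $l-r+1,\ldots,l+r$. Either one of them is zero or they
all have the same sign. Therefore
\begin{equation}\label{eq:sign}
\binom{l+r}{2r}>0\quad\text{if } r\le\max(l,-l-1),\qquad
\binom{l+r}{2r}=0\quad\text{otherwise.}
\end{equation}

\begin{thm}\label{thm:main}
Let $0<a<1$ and $N=n+m+1$. For $0\le r\le n+m$ we have
\begin{equation}\label{eq:beta}
\beta_{n+m-r}^{(n,m)}(a)
=\frac{(\half)_r\,(\half)_{n+m-r}}{(\half)_n\,(\half)_m}\;a^{n-r}b^{m-r}S_r,
\end{equation}
where $S_r$ is the following sum of nonnegative terms:
\begin{equation}\label{eq:S}
S_r=\sum_{j=0}^{N}\binom Nj\binom{j-m-1+r}{2r}a^{N-j}b^j.
\end{equation}
The coefficient $\beta_k^{(n,m)}(a)$ is strictly positive for
$\min(n,m)\le k\le n+m$ and is zero for $k<\min(n,m)$.
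\end{thm}

For $a=0$ and $a=1$ the left side of (\ref{eq:lin}) is just $q_m(u)$ and
$q_n(u)$ respectively. So the first result of Berg and Vignat follows on the
whole interval $0\le a\le1$.

Replacing $u$ by $|u|$ in (\ref{eq:lin}) and multiplying by $e^{-|u|}$ gives an
identity between characteristic functions, and hence the statement conjectured
by Walker and Saw.

\begin{cor}\label{cor:student}
Let $0\le a\le1$, and let $X,X'$ be independent and distributed as $X_n,X_m$.
The law of $aX+bX'$ is the mixture of the laws of $X_k$,
$\min(n,m)\le k\le n+m$, with weights $\beta_k^{(n,m)}(a)$.
\end{cor}

\subsection{Several factors}

\begin{thm}\label{thm:many}
Let $n_1,\ldots,n_p\ge0$ be integers with minimum $\ell$ and sum $L$, and let
$a_1,\ldots,a_p>0$ satisfy $a_1+\cdots+a_p=1$. Then
$q_{n_1}(a_1u)\cdots q_{n_p}(a_pu)$ is a convex combination of
$q_\ell(u),\ldots,q_L(u)$ in which every weight is strictly positive.
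\end{thm}

\subsection{Two special cases}

The following are the formulas of Theorems 2.1 and 2.2 in the arXiv version
of \cite{BV}.

\begin{thm}\label{thm:special}
We have $\beta_n^{(n,0)}(a)=a^n$ and, for $0\le k<n$,
\begin{equation}\label{eq:m0}
\beta_k^{(n,0)}(a)=a^k\frac{\binom nk}{\binom{2n}{2k}}
\sum_{j=1}^{\min(n-k,k+1)}\binom{n+1}{k+1-j}\binom{n-k-1}{j-1}b^j.
\end{equation}
For $0\le i\le n$ we have
\begin{equation}\label{eq:mn}
\beta_{n+i}^{(n,n)}(a)
=(4ab)^i\,\frac{(\half)_{n-i}(\half)_{n+i}}{4^n\,(\half)_n^2}
\sum_{j=0}^{n-i}\binom{2n+1}{2j}\binom{n-j}{i}(2a-1)^{2j}.
\end{equation}
\end{thm}

\section{Proofs}

\subsection{A classical integral for Bessel polynomials}

We need only the closed form of the Macdonald function $K_{l+1/2}$, cf.\
\cite[\S\S3.71, 6.22]{Wa}. For completeness we include its derivation by the
Cauchy--Schl\"omilch substitution, for which see \cite{CS}.

\begin{lemma}
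For $l\in\mathbb Z$ and $w>0$,
\begin{equation}\label{eq:K}
\int_0^\infty s^{l-1/2}e^{-w(s-2+1/s)}\,ds
=\sum_{r\ge0}\binom{l+r}{2r}\,\Gamma(r+\half)\,w^{-r-1/2},
\end{equation}
the sum being finite by {\rm(\ref{eq:sign})}. In particular, for $u>0$,
\begin{equation}\label{eq:rep}
\int_0^\infty x^{n-1/2}e^{-x-u^2/(4x)}\,dx=\Gamma(n+\half)\,e^{-u}q_n(u).
\end{equation}
\end{lemma}

{\it Proof:} Put $s=e^{2\theta}$ and $v=2\sinh\theta$, so that
$s-2+1/s=2\cosh2\theta-2=v^2$. We have the Chebyshev expansion
\begin{equation}\label{eq:cheb}
\frac{\cosh(2l+1)\theta}{\cosh\theta}=\sum_{r\ge0}\binom{l+r}{2r}v^{2r}.
\end{equation}
Indeed, both sides equal $1$ for $l=-1,0$, and both satisfy
$P_{l+1}-2P_l+P_{l-1}=v^2P_l$, by the addition formula on the left and by
Pascal's rule on the right. The integral in (\ref{eq:K}) equals
$2\int_{\mathbb R}e^{(2l+1)\theta}e^{-wv^2}d\theta$, and by symmetry
$e^{(2l+1)\theta}$ may be replaced by $\cosh(2l+1)\theta$. As
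$dv=2\cosh\theta\,d\theta$, we obtain
$\sum_r\binom{l+r}{2r}\int_{\mathbb R}v^{2r}e^{-wv^2}dv$, which is the right
side of (\ref{eq:K}).

With $l=n$, $w=u/2$ and $x=ws$, the integral in (\ref{eq:rep}) becomes
$e^{-u}\sum_{r=0}^n\binom{n+r}{2r}\Gamma(r+\half)(u/2)^{n-r}$. Insert
$\Gamma(r+\half)=\sqrt\pi\,(2r)!/(4^rr!)$, put $r=n-k$ and compare with
(\ref{eq:qn}). $\square$

\subsection{Proof of Theorem \ref{thm:main}}

Let $u>0$ and $F=\Gamma(n+\half)\Gamma(m+\half)\,e^{-u}q_n(au)q_m(bu)$.
Since $a+b=1$, formula (\ref{eq:rep}) gives
\[
F=\int_0^\infty\!\!\int_0^\infty x^{n+1/2}y^{m+1/2}
\exp\left[-x-y-\frac{u^2}{4}\Big(\frac{a^2}{x}+\frac{b^2}{y}\Big)\right]
\frac{dx\,dy}{xy}.
\]
The integrand is positive. We substitute
\begin{equation}\label{eq:sub}
x=az(a+bs),\qquad y=bz(a+bs)/s.
\end{equation}
This is a bijection of $(0,\infty)^2$ onto itself, with $s=bx/(ay)$, and
\[
\frac{a^2}{x}+\frac{b^2}{y}=\frac1z,\qquad
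x+y=z+abz\Big(s-2+\frac1s\Big),\qquad
\frac{dx\,dy}{xy}=\frac{dz\,ds}{zs}.
\]
Hence
\begin{equation}\label{eq:F}
F=a^{n+1/2}b^{m+1/2}\int_0^\infty z^{n+m}e^{-z-u^2/(4z)}\,I(z)\,dz,
\end{equation}
where
\[
I(z)=\int_0^\infty(a+bs)^N s^{-m-3/2}e^{-abz(s-2+1/s)}\,ds.
\]
Expand $(a+bs)^N$ by the binomial theorem, and apply (\ref{eq:K}) to the $j$th
term with $l=j-m-1$ and $w=abz$. The result is
\[
I(z)=\sum_{r\ge0}S_r\,\Gamma(r+\half)\,(abz)^{-r-1/2}.
\]
Here $l$ runs from $-m-1$ to $n$. By (\ref{eq:sign}), all terms of $S_r$ are
nonnegative, $S_r>0$ for $r\le\max(n,m)$, and $S_r=0$ for larger $r$.
Inserting this sum in (\ref{eq:F}) and using (\ref{eq:rep}) again, we find
\[
F=e^{-u}\sum_{r=0}^{\max(n,m)}a^{n-r}b^{m-r}S_r\,
\Gamma(r+\half)\,\Gamma(n+m-r+\half)\,q_{n+m-r}(u).
\]
Division by $\Gamma(n+\half)\Gamma(m+\half)e^{-u}$ proves the theorem, since
$n+m-\max(n,m)=\min(n,m)$. $\square$

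\subsection{Proof of Theorem \ref{thm:many}}

As in \cite{BV}, we add one factor at a time, the case $p=1$ being trivial.
Let $p\ge2$ and $c=1-a_p$, and let $\ell'$ and $L'$ be the minimum and the sum of
$n_1,\ldots,n_{p-1}$. By the induction hypothesis for the numbers $a_i/c$, the
product of the first $p-1$ factors is a combination of the $q_j(cu)$,
$\ell'\le j\le L'$, with positive weights. By Theorem \ref{thm:main},
$q_j(cu)q_{n_p}(a_pu)$ is a combination of the $q_k(u)$,
$\min(j,n_p)\le k\le j+n_p$, with positive weights. These ranges of $k$ all
contain $n_p$, so their union is $\ell\le k\le L$. Taking $u=0$ shows that the
resulting weights have sum $1$. $\square$

\subsection{Proof of Theorem \ref{thm:special}}

All the expressions involved are polynomials in $a$, so we may assume $0<a<1$.
Insert Vandermonde's convolution
$\binom{j-m-1+r}{2r}=\sum_{h=0}^{2r}\binom jh\binom{r-m-1}{2r-h}$ in (\ref{eq:S}).
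Since $\sum_j\binom Nj\binom jh a^{N-j}b^j=\binom Nh b^h$, we get
\begin{equation}\label{eq:S2}
S_r=\sum_{h=0}^{2r}\binom Nh\binom{r-m-1}{2r-h}b^h.
\end{equation}

Let $m=0$ and $r=n-k$. For $r=0$, formula (\ref{eq:beta}) gives $a^n$. For
$r\ge1$, only the indices $h=r+j$ with $1\le j\le\min(r,k+1)$ contribute to
(\ref{eq:S2}), and the corresponding term is
$\binom{n+1}{k+1-j}\binom{r-1}{j-1}b^{r+j}$. As
$(\half)_r(\half)_k/(\half)_n=\binom nk/\binom{2n}{2k}$, formula (\ref{eq:beta})
becomes (\ref{eq:m0}).

Now let $m=n$, so that $l=j-m-1$ satisfies $2l+1=2j-N$. By (\ref{eq:S}) and
(\ref{eq:cheb}), $\cosh\theta\sum_rS_rv^{2r}$ is the even part, as a function of
$\theta$, of
\[
(ae^{-\theta}+be^{\theta})^{N}=\big(\cosh\theta-(2a-1)\sinh\theta\big)^{2n+1}.
\]
Therefore
\[
\sum_{r\ge0}S_rv^{2r}=\sum_{j=0}^n\binom{2n+1}{2j}(2a-1)^{2j}
\Big(\frac{v^2}{4}\Big)^j\Big(1+\frac{v^2}{4}\Big)^{n-j}.
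\]
Reading off the coefficient $S_{n-i}$ and inserting it in (\ref{eq:beta}) gives
(\ref{eq:mn}). $\square$

\begin{rem}
{\rm Formulas (\ref{eq:beta}) and (\ref{eq:S2}) also give the sum of Atia and Zeng
\cite[Theorem 1]{AZ}. To reach their form, interchange $(n,a)$ with $(m,b)$, put
$h=2r-j$ and use $\binom{r-n-1}{j}=(-1)^j\binom{n-r+j}{j}$.}
\end{rem}

\section{Inverse Gamma distribution}

Let $Z_n=1/(4G_n)$, where $G_n$ has the Gamma density
$x^{n-1/2}e^{-x}/\Gamma(n+\half)$ on $(0,\infty)$. Formula (\ref{eq:rep}) says that
\[
\mathbb E\,e^{-u^2Z_n}=e^{-u}q_n(u),\qquad u\ge0.
\]
Let $Z,Z'$ be independent and distributed as $Z_n,Z_m$. By uniqueness of Laplace
transforms, (\ref{eq:lin}) means that the law of $a^2Z+b^2Z'$ is the mixture of
the laws of the $Z_k$ with weights $\beta_k^{(n,m)}(a)$.

Berg and Vignat \cite[Section 4]{BV} noted this equivalence and used it to pass
from the polynomials to the inverse Gamma laws. Our proof goes in the opposite
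direction. With $Z=1/(4x)$ and $Z'=1/(4y)$, the variables in (\ref{eq:sub}) satisfy
\[
\frac1{4z}=a^2Z+b^2Z',\qquad s=\frac{bZ'}{aZ}.
\]
So Section 3.2 computes the law of the sum by integrating out the ratio.

The multivariate result of \cite{BV} follows as it does there. If $W$ is a
standard normal vector in $\mathbb R^d$ independent of $Z_n$, then
$\sqrt{2Z_n}\,W$ is a rotation invariant Student-t vector with $2n+1$ degrees of
freedom. Its characteristic function at $\xi$ is
$\mathbb E\,e^{-|\xi|^2Z_n}=e^{-|\xi|}q_n(|\xi|)$. Hence Corollary
\ref{cor:student} holds in every dimension, with the same weights.

\end{document}
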